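# Logarithmic fading of the four-atom period in the conductance of self-consistent Al wires

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the length dependence of the conductance of a tight-binding wire whose potential is determined self-consistently from a stable short-range density functional. The interaction may have any strength and the contacts any nonzero transparency. Away from half filling, the oscillation retains the period set by the band filling and its phase converges, but its amplitude falls as $1/\ln N$ with the number of atoms $N$. In the quarter-filled $\pi$ band of Al the four-atom oscillation therefore fades, and the conductance tends to $2G_0$. The even-odd oscillation of a half-filled band can survive undamped.

---

A chain of single metal atoms between two electrodes acts as an electron interferometer whose length changes one atom at a time. Lang predicted an even-odd oscillation of the conductance of Na chains [1], Sim et al. connected it with charge neutrality [2], and Smit et al. observed it in break junctions [3]. In 2003 Thygesen and Jacobsen found a period of four atoms in Al wires [4]. They explained it with a rigid-level model of the quarter-filled $\pi$ band, treated self-consistency as a correction for short wires, and concluded that the oscillation persists in long ones. Later calculations examined how the period and phase depend on the geometry [5,6]. Major et al. [7] and Strange et al. [8] replaced the level model by a Fabry-Perot formula with one length-independent reflection amplitude per contact. That formula is exact if the contacts leave the potential in the interior of the wire undisturbed.

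A reflecting contact, however, sends a slowly decaying Friedel oscillation into the wire. Matveev, Yue and Glazman showed, to leading logarithmic order in a weak interaction, that such oscillations renormalize a barrier [9]. Polyakov and Gornyi pointed out that a self-consistent mean field does not reproduce this many-body flow [10]. Agarwal and Sen found numerically that the mean-field conductance through an impurity can grow with the length of the wire [11].

In this paper we solve the self-consistent two-contact problem for long wires, with a proved error bound and no expansion in the interaction or the reflection. The Fabry-Perot form survives, but the ratio of reflection to transmission at each contact is divided by $1+\alpha\ln N$, where $\alpha$ is a dimensionless interaction. The reflection phases converge. Thus the period of Ref. [4] holds in the self-consistent model, while the constant amplitude of Refs. [4,7,8] is recovered only at zero interaction. The physical mechanism is that of Ref. [9]. What is new is the asymptotic law at arbitrary coupling, including the phase, and its proof.

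We describe the conduction band by $\nu$ identical copies, counting spin and orbitals, of the chain
$$H=-\sum_{j=1}^{N-1}(c_{j+1}^\dagger c_j+c_j^\dagger c_{j+1})+\sum_{j=1}^Nv_jc_j^\dagger c_j .\tag{1}$$
As in Ref. [4], the Fermi level is that of the neutral infinite wire with filling $f\in(0,1)$. Thus $\varepsilon_F=-2\cos k$ with $k=\pi f$. For Al, $\nu=4$ and $f=1/4$. Noninteracting electrodes act on sites $1$ and $N$ through self-energies $\Sigma_1$ and $\Sigma_2$. We require only that $\operatorname{Im}\Sigma_i(\varepsilon_F)<0$ and that $\Sigma_i(\varepsilon_F+iy)$ be Hölder continuous at $y=0$.

Let $f+\delta_j$ be the zero-temperature occupation of site $j$ in one copy. The self-consistency condition is
$$v_j=u\Big[\sum_{l=1}^NW_{j-l}\,\delta_l+F(\delta_j)\Big],\qquad u>0 .\tag{2}$$
The kernel $W$ is real and even, with finite range $R$ and Fourier transform $\hat W$. The function $F\in C^2[-f,1-f]$, with $F(0)=F'(0)=0$, is the nonlinear part of a local exchange-correlation potential. We assume the stability condition $\min\hat W+\min F'>0$. The simplest example is the on-site Hartree potential $v_j=\nu U\delta_j$. We set
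$$\gamma=\frac1{2\sin k},\qquad \alpha=\frac{u\gamma\hat W(2k)}{2\pi},\qquad r_i^0=-\frac{1+e^{-ik}\Sigma_i(\varepsilon_F)}{1+e^{ik}\Sigma_i(\varepsilon_F)} .\tag{3}$$
Here $r_i^0$ is the bare reflection amplitude of contact $i$.

Our result for the Landauer conductance $G_N=(\nu e^2/h)\mathcal T_N$ is the following.

**Theorem.** *Equation (2) has exactly one solution. Let $f\ne1/2$. To each contact there belongs a complex number $\xi_i$, independent of $N$ and of the other contact, such that for all $N\ge1$ and every $\eta>0$*
$$\sqrt{1-\mathcal T_N}=\left|\frac{r_1e^{2ik(N+1)}-\bar r_2}{1-r_1r_2e^{2ik(N+1)}}\right|+O\big((\alpha^{-1}+\ln N)^{-1+\eta}\big),\tag{4}$$
$$r_i=\frac{\xi_i}{\sqrt{1+\alpha\ln N+|\xi_i|^2}} .\tag{5}$$
*Moreover,*
$$\xi_i=\frac{r_i^0}{\sqrt{1-|r_i^0|^2}}+O(\alpha^{1-\eta}).\tag{6}$$
*For any fixed $u_0$, the error constants are independent of $N$ and of $u\le u_0$. At every $u$, the contact with self-energy $\lambda\Sigma_i$ has $\xi_i\ne0$ when $\lambda>0$ is small enough.*

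For an Al wire with identical contacts, write $\xi_i=|\xi|e^{i\phi}$ and $G_0=2e^2/h$. At any fixed $u$, Eq. (4) becomes
$$G_N=2G_0\left[1-\frac{4|\xi|^2}{\alpha\ln N}\sin^2\!\Big(\frac{\pi(N+1)}4+\phi\Big)+O\big((\ln N)^{-3/2+\eta}\big)\right].\tag{7}$$

To prove the theorem we first express the density through local reflection amplitudes. We write $X\lesssim Y$ for $X\le CY$. The constants $C$, $c>0$ and $K$ are independent of $N$ and $u\le u_0$, and $K$ is chosen large.

Let $z=\varepsilon_F+iy=-\zeta-\zeta^{-1}$ with $\operatorname{Im}\zeta>0$, and let $\hat y=\min(y,1)$. The clean chain has the diagonal Green's function $g=(\zeta^{-1}-\zeta)^{-1}$. We have $|\zeta|^2\le e^{-c\hat y}$ and $|\zeta|,|g|\asymp(1+y)^{-1}$. For small $y$,
$$g=i\gamma+O(y),\qquad \omega\equiv\zeta^2e^{-2ik}=e^{-2\gamma y+O(y^2)} .$$

The diagonal resolvent of the junction is $g_j=(v_j-z-m_j-\tilde m_j)^{-1}$. Here $m_1=-\Sigma_1$ and $m_{j+1}=(v_j-z-m_j)^{-1}$, and $\tilde m_j$ is defined likewise from the right. Both lie in the upper half plane. On that half plane $A(m)=(m-\zeta)/(\zeta^{-1}-m)$ is bounded uniformly in $y$, and at $y=0$ it maps onto the unit disc. The reflection amplitudes seen from site $j$ are $a_j=A(m_j)$ and $b_j=A(\tilde m_j)$.

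Direct substitution gives $a_{j+1}=\zeta^2A(m_j-v_j)$ and $1+A(m)=[g(\zeta^{-1}-m)]^{-1}$. Hence
$$a_{j+1}=\zeta^2\big[a_j-gv_j(1+a_j)^2+O(v_j^2)\big],\tag{8}$$
$$g_j^{-1}=v_j+\frac{1-a_jb_j}{g(1+a_j)(1+b_j)} .\tag{9}$$
Every statement about $a$ has a mirror image for $b$. If $v_j$ is small and $|1-a_jb_j|\ge c$, then
$$g_j-g=g(a_j+b_j)-g^2v_j+O\big(|a_jb_j|+|gv_j|(|a_j|+|b_j|+|gv_j|)\big).\tag{10}$$
At $y=0$ we have $1-|A|^2=2\gamma|1+A|^2\operatorname{Im}m$, so that
$$\ln\frac{1-|a_{j+1}|^2}{1-|a_j|^2}=-2\ln|1+i\gamma v_j(1+a_j)|=2\gamma v_j\operatorname{Im}a_j+O(v_j^2).\tag{11}$$

The density is $\delta_j=-\pi^{-1}\int_0^\infty\operatorname{Re}(g_j-g)\,dy$. Its part $\delta_j^{Y}$ from $y<Y$ obeys
$$|\delta_j^Y|\lesssim Y\big(1+|g_j(Y)|\big).\tag{12}$$
This follows from the spectral representation of $g_j$ and the inequality $|\arctan t-t/(1+t^2)|\lesssim t^2/(1+t^2)$, with $t=Y/(\varepsilon-\varepsilon_F)$. It controls narrow resonances at the Fermi level. The rest of the derivation has seven steps.

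(i) *A comparison inequality.* The occupations depend continuously on $v$, so a solution of Eq. (2) exists by Brouwer's theorem. Let $\delta$ be a solution. Let $\delta'$ be any other density, $v'$ the potential assigned to it by Eq. (2), and $I$ an interval. Replace $v$ by $v'$ on $I$ only, and call the resulting density $\delta''$.

The static response matrix is negative semidefinite, as is seen from second-order perturbation theory. Integrating it between the two potentials gives $\sum_I(v-v')(\delta-\delta'')\le0$. With $w=\delta-\delta'$ and Euclidean norms, it follows that
$$\sum_I(v-v')w\le\|v-v'\|_I\,\|\delta''-\delta'\|_I .$$
Let $\partial I$ denote the sites outside $I$ within distance $R$. By stability, the left side is at least $cu\|w\|_I^2-Cu\|w\|_I\|w\|_{\partial I}$. Also $\|v-v'\|_I\lesssim u(\|w\|_I+\|w\|_{\partial I})$. Therefore
$$\|\delta-\delta'\|_I\lesssim\|\delta''-\delta'\|_I+\|\delta-\delta'\|_{\partial I}.\tag{13}$$
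Taking $I$ to be the whole wire and $\delta'$ a second solution proves uniqueness.

(ii) *Decay of the potential.* Let $I_s=[s,N+1-s]$ and $S(s)=\|\delta\|^2_{I_s}$. We show that $S(s)\lesssim1/s$, which is trivial for bounded $N$.

Apply Eq. (13) with $\delta'=0$ and $I=I_s$, where $2\le s\le N/4$. The modified wire is clean on $I_s$. There its amplitudes are $\zeta^{2(j-s)}a_s$ and the mirror expression, and their product has modulus below $1/2$ for $y\ge K/N$. Equations (10) and (12) give
$$|\delta_j''|\lesssim\frac1N+\int_0^\infty|g|\,|\zeta|^{2(j-s)}|a_s|\,dy+(\text{mirror term}).$$
We square and sum over $j$. For $y<1$ we use Hilbert's inequality, which says that the kernel $1/(y+y')$ is bounded on $L^2(0,\infty)$. For $y>1$ we use Cauchy-Schwarz. The result is
$$S(s)\lesssim\frac1N+\int_0^\infty\big(|a_s|^2+|b_{N+1-s}|^2\big)dy+\|\delta\|^2_{\partial I_s}.\tag{14}$$
Since $|a_2|\lesssim|\zeta|^2$, the choice $s=2$ shows that $S$ is bounded. Iterating Eq. (8) gives
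$$|a_s|\lesssim|\zeta|^{2(s-t)}+\sum_{t\le l<s}|\zeta|^{2(s-l)}|v_l| .\tag{15}$$

Take an integer $L$ with $R<L\le N/16$, put $t=2L$, and average over $3L<s\le4L$. By Young's convolution inequality, the mean of $|a_s|^2$ is at most
$$C\min\big\{1,\;y^{-2}[L^{-2}+S(L)/L]\big\}.$$
The mean boundary term in Eq. (14) is $O(1/L)$. Hence $4L\,S(4L)\le C\big(1+\sqrt{L\,S(L)}\big)$. This recursion keeps $LS(L)$ bounded. Since $S$ decreases, we obtain for all $L$
$$\|\delta\|_{I_L}^2\lesssim1/L,\qquad\|v\|^2_{I_L}\lesssim u^2/L .\tag{16}$$
For $L\ge2$, Eq. (15) with $t=\lfloor L/2\rfloor$ now yields
$$\sup_{I_L}|a_j|\lesssim|\zeta|^2(\hat yL)^{-1/2},\qquad\|a\|_{I_L}^2\lesssim\frac1{Ly^2}.\tag{17}$$

We call an interval $J\subset I_L$ with at most $L$ sites a *block* of scale $L$. On a block, $\sum|v_j|\lesssim u$ and $\sum|a_j|\lesssim M$, where $M=\min(L,1/y)$.

(iii) *Screening at $2k$.* Put
$$\Lambda=\Lambda(L)=\alpha^{-1}+\ln L .$$
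Let $\varphi$ be supported in a block, with norm $\|\varphi\|_V=\|\varphi\|_\infty+\sum|\varphi_{j+1}-\varphi_j|$. Let $\psi_j=\varphi_je^{iqj}$. Multiply Eq. (8) by $\psi_{j+1}$ and sum over $j$. For $y\ge K/L$ and $L\ge K$, Eqs. (16) and (17) give
$$(1-\zeta^2e^{iq})\sum\psi_ja_j=-\zeta^2e^{iq}g\sum\psi_jv_j+O\big(|\zeta|^2\|\varphi\|_V(\hat yL)^{-1/2}\big).$$
The same holds for $b$ with $e^{iq}$ replaced by $e^{-iq}$. We have $|1-\zeta^2e^{\pm iq}|\ge c\hat y$. Equation (10) applies in this range of $y$, and its remainder sums to $O(1/(Ly^2))$.

We integrate over $y>Y$, where $K/L\le Y\le1$, using both $\psi$ and $\bar\psi$ to take the real part. Equations (2) and (16) also give
$$\sum\psi_jv_j=u\hat W(q)\sum\psi_j\delta_j+O(u\|\varphi\|_VL^{-1/2}).$$
Combining these relations, we find
$$\Big[\frac1{u\hat W(q)}+\chi_Y(q)\Big]\sum\psi_jv_j=\sum\psi_j\delta_j^Y+O\Big(\frac{\|\varphi\|_V}{\sqrt{YL}}\Big),\tag{18}$$
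where
$$\chi_Y(q)=-\frac1\pi\operatorname{Re}\int_Y^\infty g^2\sum_{n\in\mathbb Z}\zeta^{2|n|}e^{iqn}\,dy .$$

At $q=0$ the integrand is $dg/dz$, so $\chi_Y(0)=\operatorname{Im}g(Y)/\pi>0$. At $q=\pm2k$ the sum over $n$ equals $1/(2\gamma y)+O(1)$, because $e^{4ik}\ne1$. The bracket in Eq. (18) is then
$$\frac{\gamma}{2\pi}\big[\Lambda-\ln(YL)+O(1)\big].\tag{19}$$
Choosing $Y=K/L$ and using Eq. (12) gives
$$\Big|\sum\varphi_jv_je^{\pm2ikj}\Big|\lesssim\|\varphi\|_V/\Lambda .\tag{20}$$
For bounded $L$ this already follows from $\sum|v_j|\lesssim u$.

On a block, $a_j(0)e^{-2ikj}$ has bounded $V$-norm. Thus, by Eqs. (11) and (20), $\ln(1-|a_j(0)|^2)$ changes by $O(1/\Lambda)$ across the block. Let $T_1=1-|r_1^0|^2$ and $j_*=\lfloor(N+1)/2\rfloor$. Summing over dyadic blocks gives
$$\Lambda^{-C_0}\lesssim\frac{1-|a_j(0)|^2}{T_1}\lesssim\Lambda^{C_0},\qquad j\le L\le j_* .\tag{21}$$
All constants so far, including $C_0>0$, are independent of the contacts.

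We need a sharper form of Eq. (20). From now on $\tilde O(X)$ means $O(\Lambda^\eta X)$ for every $\eta>0$. The letter $p$ stands for fixed exponents, of which finitely many occur. We take $L\ge L_0$, where $L_0$ is the least integer beyond which $\Lambda\ge P$ and $L\ge\Lambda^P$, for a large constant $P$. Terms of size $\Lambda^p/L$ are then negligible, and $\ln L_0\lesssim\ln(2+1/\alpha)$.

A *window* is an interval of length $O(L\Lambda^p)$ at distance at least $L\Lambda^{-p}$ from both ends. A sequence is *slow* if $\|\varphi\|_V\lesssim\Lambda^p$. For slow $\varphi$ on a window,
$$\sum\varphi_jv_je^{\pm2ikj}=\tilde O\big(\|\varphi\|_\infty/\Lambda+\Lambda^{-3}\big).\tag{22}$$
To see this, split the window dyadically into $O(\ln\Lambda)$ blocks, all with comparable $\Lambda$. On each block take $YL$ to be a high power of $\Lambda$, so that the error in Eq. (18) is negligible. By Eq. (12) and the bound $\sum_J|g_j-g|\lesssim1/y$ for $K/L\le y\le Y$, the other term on the right is $O(\|\varphi\|_\infty\ln\Lambda)$. Equation (19) then gives Eq. (22).

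(iv) *Energy dependence of the amplitudes.* We remove the forward-scattering phase by defining
$$\theta_j=2\gamma\sum_{l<j}v_l,\qquad\beta_j=e^{-2ikj+i\theta_j},\qquad\sigma_j(y)=\beta_ja_j(y).$$
For $0\le y\le\Lambda^4/L$, Eq. (8) becomes
$$\sigma_{j+1}=\omega\big[\sigma_j-i\gamma v_j(\beta_j+\sigma_j^2\bar\beta_j)+O(v_j^2+y|v_j|)\big].\tag{23}$$
Consider a window that starts at $s$ and ends with a block $J$. The sequences $e^{i\theta_l}$, $\sigma_l(y)$ and $\omega^{j-l}$, the last for $l<j$, are bounded and slow there. Iterating Eq. (23) and applying Eq. (22), we find $\sigma_j(y)=\omega^{j-s}\sigma_s(y)+e_j$ with
$$\sup_J|e_j|=\tilde O(1/\Lambda),\qquad\sum_J|e_j|=\tilde O(M/\Lambda).\tag{24}$$
For the second bound, multiply $e_j$ by arbitrary unit phases $h_j$ and sum. This replaces $\omega^{j-l}$ by $\Phi_l=\sum_{j\in J,\,j>l}h_j\omega^{j-l}$. We have $|\Phi_l|\lesssim M$ and $|\Phi_{l+1}-\Phi_l|\lesssim1$, so $\Phi/M$ is bounded and slow.

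We claim that on any block, for $\Lambda^{-3}\le yL\le\Lambda^4$,
$$a_j(y)=e^{-2\gamma yj}a_j(0)+e_j,\qquad b_j(y)=e^{-2\gamma y(N+1-j)}b_j(0)+e_j',\tag{25}$$
with new errors that again obey Eq. (24). If $J$ begins beyond site $2L\Lambda^4$, place $s$ a distance $L\Lambda^4$ to its left. Then $\omega^{j-s}$ and $e^{-2\gamma yj}$ are both $O(e^{-c\Lambda})$, and the claim for $a$ follows.

Otherwise take $s=\lceil L\Lambda^{-5-3C_0}\rceil$. We use the hyperbolic distance $d$ on the upper half plane, a standard tool for such recursions [12]. The map $m\mapsto(v_j-\varepsilon_F-m)^{-1}$ preserves $d$, and $m\mapsto m+iy$ does not increase it. Hence
$$d\big(m_s(y),m_s(0)\big)\le d\big(m_1(y),m_1(0)\big)+\sum_{l<s}\frac y{\operatorname{Im}m_l(0)} .\tag{26}$$
The first term is negligible by Hölder continuity. Since $\operatorname{Im}m_l(0)\ge c(1-|a_l(0)|^2)$, Eq. (21) bounds the sum by $C\Lambda^{-1-2C_0}/T_1$. Thus $\sigma_s(y)=\sigma_s(0)+O(1/\Lambda)$.

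Equation (24) at $y=0$ gives $\sigma_s(0)=\sigma_j(0)+\tilde O(1/\Lambda)$. Finally, $\omega^{j-s}=e^{-2\gamma yj}[1+O(1/\Lambda)]$ and $\sum_Je^{-2\gamma yj}\lesssim M$. This proves Eq. (25) for $a$, and the mirror argument proves it for $b$.

(v) *Flow of the reflection amplitude.* Let $J=[L,L')$ with $L'\le\min(2L,j_*)$, and put $\tau=\ln(L'/L)$. In this step $\sigma_j$ means $\sigma_j(0)$, and $\sigma=\sigma_L$. On $J$ we have $\sigma_j=\sigma+\tilde O(1/\Lambda)$.

Take $Y=\Lambda^4/L$ and $Y_0=\max(\Lambda^{-3}/L,\,K/N)$. For $Y_0\le y\le Y$, Eq. (25) shows that $|b_j|\le e^{-\gamma yN}+|e_j'|$ is small. Equation (10) therefore gives
$$g_j-g=i\gamma e^{-2\gamma yj}a_j(0)+O\big(|e_j|+|e_j'|+e^{-\gamma yN}+|v_j|+y\big).$$
We integrate, using Eq. (12) below $Y_0$ and $\int_0^YM\,dy\lesssim\ln\Lambda$. This isolates the Friedel oscillation:
$$\sum_J\Big|\delta_j^Y-\frac{\operatorname{Im}a_j(0)}{2\pi j}\Big|=\tilde O\Big(\frac1\Lambda+\frac LN\Big).\tag{27}$$

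Now use Eq. (18) with $\psi=\beta$ on $J$. We have $\beta_j\operatorname{Im}a_j(0)=(\sigma_j-\beta_j^2\bar\sigma_j)/(2i)$. The second term oscillates as $e^{-4ikj}$ and contributes $O(1/L)$ after summation by parts. With Eq. (19) we obtain
$$\sum_Jv_j\beta_j=\frac{\sigma\tau}{2i\gamma\Lambda}+\tilde O(E),\qquad E=\frac1{\Lambda^2}+\frac L{N\Lambda}.\tag{28}$$

We sum Eqs. (23) and (11) over $J$ at $y=0$. By Eq. (22), replacing $\sigma_j$ by $\sigma$ in these sums costs only $\tilde O(\Lambda^{-2})$. The changes across $J$ are therefore
$$\Delta\sigma=-\frac{\tau\sigma(1-|\sigma|^2)}{2\Lambda}+\tilde O(E),\qquad\Delta\ln(1-|\sigma|^2)=\frac{\tau|\sigma|^2}\Lambda+\tilde O(E).\tag{29}$$
The factor $\sigma(1-|\sigma|^2)$ is the one familiar from Ref. [9]. Since $\Delta\Lambda=\tau$, the leading terms cancel in the quantity $X_j=\sigma_j\sqrt{\Lambda(j)/(1-|\sigma_j|^2)}$, leaving
$$\Delta X=\tilde O\big(E(\sqrt\Lambda+|X|)\big).\tag{30}$$

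Below $L_0$ we use only $\sum_{j\le L_0}|v_j|\lesssim u\ln L_0\lesssim\alpha^{1-\eta}$. With Eq. (11) this gives $|X_j|\lesssim\alpha^{-1/2}$ in that range. The sum of $\Lambda^{\eta}E\sqrt\Lambda$ over the dyadic blocks from $L$ to $j_*$ is $O(\Lambda(L)^{-1/2+\eta})$. The discrete Gronwall inequality thus gives $|X_j|\lesssim\alpha^{-1/2}$ for all $j\le j_*$. Summing Eq. (30) once more, we get
$$X_L=X_{j_*}+\tilde O(\Lambda^{-1/2}).\tag{31}$$
In particular $|a_j(0)|\le1-c$ throughout the left half of the wire. At scale $L$ we also have $|a_j(0)|\lesssim\rho$, where $\rho=(\alpha\Lambda)^{-1/2}$.

(vi) *Convergence of the phase.* We keep $J$ and $Y$ as above and apply Eq. (18) with $q=0$ and $\varphi=1$ on $J$. After enlarging $P$ if necessary, Eq. (25) and $|a_j(0)|\le1-c$ give $|1-a_jb_j|\ge c$ for $\Lambda^{-3}/L\le y\le Y$. Smaller $y$ contribute $O(\Lambda^{-3})$ by Eq. (12).

In Eq. (10), the terms linear in $a_j$ and $b_j$ oscillate as $e^{\pm2ikj}$. Their sums over $J$ are $O(\Lambda^4)$, which is negligible after integration up to $Y$. The terms containing $v_j$ are negligible too. Since $\chi_Y(0)>0$,
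$$\Big|\sum_Jv_j\Big|\lesssim u\Big[\Lambda^{-2}+\int_{\Lambda^{-3}/L}^Y\sum_J|a_jb_j|\,dy\Big].$$
By Eq. (25) and $1/\Lambda\lesssim\rho$, we have
$$\sum_J|a_j|=\tilde O(\rho M),\qquad|b_j|\le e^{-\gamma yN}|b_j(0)|+\tilde O(1/\Lambda).$$

If $L\le N/\Lambda$, we bound $|b_j(0)|$ by one. Otherwise $J$ and the center of the wire lie in one window, and the mirror images of Eq. (24) and step (v) give $b_j(0)=\tilde O(\rho)$. In both cases
$$\sum_Jv_j=\tilde O\big(u\rho/\Lambda+u\rho^2L/N\big).$$
Summing over dyadic blocks yields $\theta_{j_*}-\theta_L=\tilde O(u\rho)$. This phase multiplies an amplitude of size $O(\rho)$, and $u\rho^2\lesssim1/\Lambda$.

Define $\xi^{(N)}=\sqrt\alpha\,X_{j_*}e^{-i\theta_{j_*}}$. With Eq. (31) we conclude that
$$\frac{a_j(0)e^{-2ikj}}{\sqrt{1-|a_j(0)|^2}}=\frac{\xi^{(N)}}{\sqrt{1+\alpha\ln j}}+O\big(\Lambda(j)^{-1+\eta}\big),\qquad1\le j\le j_* .\tag{32}$$
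The range $j<L_0$ is included because there $\Lambda(j)\asymp1/\alpha$, and both sides vary by $O(\alpha^{1-\eta})$.

(vii) *Independence of the far contact.* Consider a second wire, marked by primes, with $N'\ge N$ atoms, the same left contact and any right contact. Apply Eq. (13) on $I=[1,s]$ with $s=j_*$. The modified wire of step (i) and the primed wire differ, as seen from $I$, only in $\tilde m_s$.

Their diagonal Green's functions on $I$ are bounded, since $\operatorname{Im}m_j'(y)\ge c$ for $y\le1$. For $y\ge K/j$ this lower bound follows from Eq. (17). For smaller $y$ it follows from Eq. (26) and $|a_l'(0)|\le1-c$.

For $y\ge K/N$, Eq. (17) gives $|\tilde m_s-\tilde m_s'|\lesssim(yN)^{-1/2}$. The resolvent identity and the bound $\sum_j|g_{js}|^2\le\operatorname{Im}g_s/y$ on the off-diagonal resolvent then give
$$\sum_I|g_j''-g_j'|\lesssim N^{-1/2}y^{-3/2}.$$
Consequently $\|g''-g'\|_I$ is $O(N^{1/2})$ for $y<K/N$, $O(N^{-1/4}y^{-3/4})$ for $K/N\le y\le1$, and $O(N^{-1/2}y^{-3/2})$ for $y>1$. Integration gives $\|\delta''-\delta'\|_I\lesssim N^{-1/4}$. Equations (13) and (16) now yield $\|v-v'\|_I\lesssim uN^{-1/4}$, a bound that is trivial for bounded $N$.

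At $j=\lfloor N^{1/4}\rfloor$, the argument used for Eq. (26) gives
$$d\big(m_j(0),m_j'(0)\big)\lesssim\sum_{l<j}|v_l-v_l'|\lesssim uN^{-1/8}\lesssim1/\Lambda(N).$$
Since $\Lambda(j)\asymp\Lambda(N)$, comparing Eq. (32) for the two wires gives
$$|\xi^{(N)}-\xi^{(N')}|\lesssim\sqrt\alpha\,\Lambda(N)^{-1/2+\eta}.\tag{33}$$
Thus $\xi^{(N)}$ has a limit $\xi_1$ that does not depend on the right contact, and $\xi_1$ may replace $\xi^{(N)}$ in Eq. (32). Setting $j=1$ there proves Eq. (6).

At the Fermi level the transmission is $\mathcal T_N=4\operatorname{Im}m_j\operatorname{Im}\tilde m_j\,|g_j|^2$ for any $j$. With $a=A(m_j-v_j)=a_j+O(v_j)$, this reads
$$1-\mathcal T_N=\frac{|a-\bar b_j|^2}{|1-ab_j|^2}.$$
We take $j=j_*$, where $v_j=O(uN^{-1/2})$, and insert Eq. (32) and its mirror image. Replacing $\ln j_*$ by $\ln N$ costs $O(1/\Lambda(N))$. This proves Eqs. (4) and (5).

It remains to show that $\xi\ne0$ for weak contacts. Fix $u$ and use $\lambda\Sigma_1$ at both ends, so that $T_1\to0$ as $\lambda\to0$. The contacts enter the constants in Eq. (30) only through Eq. (26), whose first term is independent of $\lambda$. These constants are therefore uniform in $\lambda$ once $\Lambda^{2C_0}T_1\ge1$. At the first such scale, Eq. (21) gives $1-|\sigma|^2\lesssim T_1^{1/2}$, so $|X|\ge1$ for small $\lambda$. The sum of $\Lambda^\eta E\sqrt\Lambda$ over the later blocks tends to zero with $\lambda$. Hence $|X_{j_*}|\ge1/2$ for all large $N$, and $|\xi_1|\ge\sqrt\alpha/2$. This completes the proof.

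We can now compare with the earlier descriptions. As $\alpha\to0$ at fixed $N$, Eq. (4) reduces to the formula of Refs. [7,8]. For weak contacts $r_i^0\to-1$, which puts the Al maxima at $N=3,7,\ldots$, as found in Ref. [4]. Equation (6) shows that a weak interaction shifts this phase by only $O(\alpha^{1-\eta})$, however long the wire is. The amplitude, by contrast, changes at order one when $\alpha\ln N\sim1$. For the on-site Hartree model of Al, $\alpha=\sqrt2\,U/\pi$ with $U$ in units of the hopping. This is not small when $U$ exceeds the hopping, so a result valid at any coupling is needed.

The exclusion of half filling is necessary. For $f=1/2$ and particle-hole symmetric contacts, $\operatorname{Re}\Sigma_i(iy)=0$, the potential $v=0$ makes every $g_j$ imaginary. It is therefore the unique self-consistent solution, and the even-odd oscillation keeps its bare amplitude at every $u$ and $N$.

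The theorem concerns a static mean field with a finite-range interaction, on a rigid lattice at zero temperature. It does not cover unscreened Coulomb forces or a work-function mismatch. Nor does it cover correlations beyond the mean field [9,13], which can enhance the reflection. Unless $\alpha$ is small, our error bound gives no quantitative prediction for the wires of at most nine atoms computed in Ref. [4].

In summary, self-consistency affects a monatomic wire at every length, because each contact is screened by its own Friedel oscillation. In the model considered, the ratio of reflection to transmission at a contact scales as $1/(1+\alpha\ln N)$ at any filling other than one half, while the reflection phase converges. The conductance of an Al wire then approaches $2G_0$ through a sinusoidal four-atom oscillation whose amplitude falls as $1/\ln N$.

---

[1] N. D. Lang, Phys. Rev. Lett. **79**, 1357 (1997).

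[2] H.-S. Sim, H.-W. Lee, and K. J. Chang, Phys. Rev. Lett. **87**, 096803 (2001).

[3] R. H. M. Smit, C. Untiedt, G. Rubio-Bollinger, R. C. Segers, and J. M. van Ruitenbeek, Phys. Rev. Lett. **91**, 076805 (2003).

[4] K. S. Thygesen and K. W. Jacobsen, Phys. Rev. Lett. **91**, 146801 (2003); arXiv:cond-mat/0306443.

[5] Y. Xu et al., arXiv:cond-mat/0612450.

[6] P. A. Khomyakov and G. Brocks, arXiv:cond-mat/0604485.

[7] P. Major, V. M. García-Suárez, S. Sirichantaropass, J. Cserti, C. J. Lambert, J. Ferrer, and G. Tichy, arXiv:cond-mat/0507656.

[8] M. Strange, K. S. Thygesen, J. P. Sethna, and K. W. Jacobsen, arXiv:0805.3718.

[9] K. A. Matveev, D. Yue, and L. I. Glazman, Phys. Rev. Lett. **71**, 3351 (1993).

[10] D. G. Polyakov and I. V. Gornyi, arXiv:cond-mat/0212355.

[11] A. Agarwal and D. Sen, arXiv:cond-mat/0507097.

[12] R. Froese, D. Hasler, and W. Spitzer, J. Funct. Anal. **230**, 184 (2006).

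[13] R. A. Molina, D. Weinmann, and J.-L. Pichard, arXiv:cond-mat/0402307.
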